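\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathcal P}}
\def\X{{\mathcal X}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Minit}{{\mathcal M}_{\mathrm{init}}}
\newcommand{\Mpath}{{\mathcal M}_{\mathrm{path}}}

\title[Interacting diffusions as Markov random fields]{A short proof that locally interacting diffusions are Markov random fields on path space}
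\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker, Ramanan and Wu proved that the trajectories of diffusions interacting through their drifts along a locally finite graph form a second-order Markov random field whenever the initial states do. We give a short proof that treats finite and infinite graphs together. The drift is switched on at finitely many vertices, while the graph and the initial law are left whole. Bayes' rule then gives the conditional law of any finite set of trajectories, by a formula that does not depend on the approximation. The proof needs no Hammersley--Clifford theorem, auxiliary graphs or relative entropy, and it removes a positivity condition on the initial law. We also obtain a short proof of the bijection between Gibbs measures for the initial states and Gibbs measures on path space.
\end{abstract}

\maketitle
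\tableofcontents

\section{Introduction}

\subsection{Discussion of results}

Let $G=(V,E)$ be a locally finite graph, and write $N_v$ for the set of neighbors of $v$. We study $\R^d$-valued processes that solve the stochastic differential equation (SDE) system
\begin{equation}\label{sde}
dX_v(t)=b_v(t,X_v,X_{N_v})\,dt+\sigma_v(t,X_v)\,dW_v(t),\qquad v\in V,
\end{equation}
with initial law $\mu_0$. The $W_v$ are independent Brownian motions, and the coefficients may depend on the past of their arguments. The main theorem of Lacker, Ramanan and Wu \cite[Theorem 2.7]{LRW} says that if $\mu_0$ is a second-order Markov random field and \eqref{sde} is unique in law, then, under growth and nondegeneracy conditions, the trajectories form a second-order Markov random field too. Conditional independence of this kind underlies the local equations for diffusions on trees \cite{LRWtrees}. Our purpose is to prove this theorem simply (Theorem \ref{th:main}).

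The proof in \cite{LRW} approximates $G$ by finite graphs. Its central difficulty is that the restriction of $\mu_0$ to a finite set need not be a Markov random field for the induced subgraph. To deal with this, the authors add edges near the boundary of each ball and factorize the restricted initial law by the Hammersley--Clifford theorem. They then apply a separate theorem for finite graphs, match the factorizations on different balls, and compare conditional laws across different graphs. Relative entropy bounds justify the passage to the limit.

We observe that the difficulty disappears if $\mu_0$ is never restricted. The driftless system started from $\mu_0$ is a second-order Markov random field on the whole of $G$. Switching on the drift at $v$ multiplies its law by a function of the trajectories at $v$ and its neighbors. By Bayes' rule, finitely many such factors preserve the Markov property, and only those near a set $A$ affect the conditional law on $A$. So this conditional law stops changing as more drifts are switched on. This computation (Lemma \ref{le:bayes}) replaces the Hammersley--Clifford theorem, the finite graph theorem and the projection and consistency results, namely Propositions 3.1, 3.2 and 4.4, Theorem 2.4, and Lemmas 4.2 and 4.3 of \cite{LRW}. To take the limit, a second moment bound and Markov's inequality are enough.

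Several ingredients come from earlier work. From \cite{LRW} we keep the truncation of the drift, the argument that the Girsanov densities are martingales, the second moment bound, the comparison with a system whose drift is removed on $A$, and the use of setwise limits and martingale convergence. The Gibbsian description of diffusions on $\Z^m$ goes back to Deuschel \cite{Deu} and to Cattiaux, Roelly and Zessin \cite{CRZ}. Dereudre and Roelly \cite{DR} constructed shift-invariant solutions on $\Z^m$ with irregular drifts as Gibbs measures, by taking limits of finite-volume approximations. Lemma \ref{le:bayes} is the usual cancellation in a Gibbs specification, and our compactness step is an instance of local equicontinuity; see \cite[Chapters 1, 2 and 4]{Geo}.

Two later papers are close to ours. Hu, Ramanan and Salkeld \cite{HRS} treat additive Gaussian noises such as fractional Brownian motion, again by Hammersley--Clifford factorization and truncation. Ganguly and Ramanan \cite{GR} prove an analogue for jump processes by a change of measure on the infinite graph itself, and they already dispense with a product reference measure for the initial data. Their argument takes no limit, but it relies on strong well-posedness of a family of infinite reference systems. The hypotheses of \cite{LRW} provide only weak solutions.

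The results are stated in Section \ref{se:main}, and Section \ref{se:proof} contains the entire proof of the main theorem. Section \ref{se:gibbs} derives the Gibbs bijection \cite[Theorem 2.9]{LRW}. Appendix \ref{ap:example} shows that two uniform bounds, which are used in the proof in \cite{LRW} but not printed in its hypotheses, cannot be omitted.

\subsection{Notation and basic definitions}

Graphs are simple and locally finite, with finitely or countably many vertices. For $A\subset V$, let $\partial A$ and $\partial^2A$ be the sets of vertices outside $A$ within distance one and two of $A$, respectively, and put $\bar A=A\cup\partial A$. For a Polish space $\X$, let $\P(\X)$ be the set of its Borel probability measures. We write $x_A=(x_v)_{v\in A}$ for $x\in\X^V$. If $\nu\in\P(\X^V)$, then $\nu[A]$ is the law of $x_A$ and $\nu[A\,|\,B]$ is its conditional law given $x_B$.

Let $\C=C([0,\infty);\R^d)$ and $\C_t=C([0,t];\R^d)$. The restriction of $x\in\C$ to $[0,t]$ is $x[t]$, and $\|x\|_{*,t}=\sup_{s\le t}|x(s)|$. A Borel function of time and paths is \emph{progressively measurable} if its value at time $t$ depends only on the paths up to time $t$. We write $X$ for the canonical process on $\C^V$, and $Q_t$ for the law of $X[t]$ under $Q\in\P(\C^V)$. Set $\F^A_t=\sigma(X_A[t])$. An event or function on $\C^V$ is \emph{local} if it is $\F^A_t$-measurable for some finite $A$ and some $t<\infty$.

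\begin{definition}
A random element $Y$ of $\X^V$, or its law, is a \emph{second-order Markov random field} (2MRF) if, for each finite $A\subset V$, the variables $Y_A$ and $Y_{V\setminus(A\cup\partial^2A)}$ are conditionally independent given $Y_{\partial^2A}$. Equivalently, for each finite $A$ and bounded measurable $f$, the conditional expectation $\E[f(Y_A)\,|\,Y_{V\setminus A}]$ is almost surely a function of $Y_{\partial^2A}$.
\end{definition}

\section{Main results}\label{se:main}

\subsection{The Markov random field property}

We work under the following conditions.

\begin{assumptionA} $\ $
\begin{enumerate}
\item[(A.1)] The law $\mu_0\in\P((\R^d)^V)$ is a 2MRF, and $\sup_v\int|z_v|^2\,\mu_0(dz)<\infty$.
\item[(A.2)] Each $b_v$ is progressively measurable. For every $T$ there is $C_T<\infty$ such that
\[
|b_v(t,x_v,x_{N_v})|\le C_T\Big(1+\|x_v\|_{*,t}+\frac1{|N_v|}\sum_{u\in N_v}\|x_u\|_{*,t}\Big)
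\]
for all $v\in V$, $t\le T$ and $x\in\C^V$. An empty average is zero.
\item[(A.3)] The $d\times d$ matrices $\sigma_v$ are progressively measurable and uniformly bounded, and each has a bounded inverse. For every $v\in V$ and $z\in\R^d$, the equation $dX_v(t)=\sigma_v(t,X_v)\,dW_v(t)$ with $X_v(0)=z$ has a weak solution, whose law $\pi_v^z$ is unique.
\end{enumerate}
\end{assumptionA}

\begin{theorem}\label{th:main}
Under Assumption A, the system \eqref{sde} has a weak solution with initial law $\mu_0$ whose law $P$ has the following properties: $P_t$ is a 2MRF on $\C_t^V$ for every $t>0$, and $P$ is a 2MRF on $\C^V$. In particular, if the solution with initial law $\mu_0$ is unique in law, then it has these properties.
\end{theorem}

\begin{remark}\label{re:compare}
The last sentence gives \cite[Theorem 2.7]{LRW}. That theorem also asks that $G$ be connected and that the finite marginals of $\mu_0$ be equivalent to those of a product measure. We need neither condition.

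The hypotheses in \cite{LRW} are printed with a sum in place of the average in (A.2), and they do not say that the bound on $\sigma_v$ is uniform in $v$. The proof there uses both the average and the uniform bound; see the first display in the proof of \cite[Lemma 5.1]{LRW}. We have stated the hypotheses in the form used there. Proposition \ref{pr:example} shows that the theorem is false if either is relaxed to its printed form.
\end{remark}

\begin{remark}
Theorem \ref{th:main} also contains the finite graph result \cite[Theorem 2.4]{LRW}. On a finite graph the distinctions just made vanish. The initial law in that result has a density, with respect to a product measure, that factorizes over sets of diameter at most two. Such a law is a 2MRF by Lemma \ref{le:bayes}.
\end{remark}

\subsection{Gibbs measures on path space}

We use the terminology of \cite[Definition 2.8]{LRW}. For $\gamma\in\P(\X^V)$, let $\G_2(\gamma)$ consist of the 2MRFs $\nu$ such that, for all finite $A$, the marginals $\nu[A]$ and $\gamma[A]$ are equivalent and $\nu[A\,|\,\partial^2A]=\gamma[A\,|\,\partial^2A]$ almost everywhere. With $P$ as in Theorem \ref{th:main}, set
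\begin{align*}
\Minit&=\Big\{\nu_0\in\G_2(\mu_0):\ \sup_v\int|z_v|^2\,\nu_0(dz)<\infty\Big\},\\
\Mpath&=\Big\{Q\in\P(\C^V):\ Q_t\in\G_2(P_t)\text{ for all }t\ge0,\ \ \sup_v\E^Q|X_v(0)|^2<\infty\Big\}.
\end{align*}

\begin{theorem}\label{th:gibbs}
Suppose that Assumption A holds and that \eqref{sde} is unique in law for each initial law $\nu_0\in\Minit$. Write $P^{\nu_0}$ for the law of the solution. Then $\nu_0\mapsto P^{\nu_0}$ is a bijection from $\Minit$ to $\Mpath$, with inverse $Q\mapsto Q\circ X(0)^{-1}$.
\end{theorem}

\section{Proof of the second-order Markov random field property}\label{se:proof}

\subsection{Conditional distributions under a local change of measure}

\begin{lemma}\label{le:bayes}
Let $\nu$ be a 2MRF on $\X^V$, with coordinates $Y$. Let $\nu'$ be a probability measure with $d\nu'/d\nu=h_1\cdots h_m$, where each $h_i\ge0$ is a function of $Y_{K_i}$ and $K_i$ has diameter at most two in $G$. For finite $A$, let $h_A$ be the product of those $h_i$ for which $K_i$ meets $A$. Then, for measurable $f=f(Y_A)$ with values in $[0,1]$,
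\[
\E^{\nu'}[f\,|\,Y_{V\setminus A}]=\frac{\E^\nu[fh_A\,|\,Y_{\partial^2A}]}{\E^\nu[h_A\,|\,Y_{\partial^2A}]}\qquad\nu'\text{-a.s.}
\]
In particular, $\nu'$ is a 2MRF.
\end{lemma}

\begin{proof}
Put $h=h_1\cdots h_m$. By Bayes' rule the left side is $\E^\nu[fh\,|\,Y_{V\setminus A}]/\E^\nu[h\,|\,Y_{V\setminus A}]$, whose denominator is positive and finite $\nu'$-a.s. The factors not in $h_A$ are functions of $Y_{V\setminus A}$, so they cancel. What remains inside the expectations depends only on $Y_{A\cup\partial^2A}$. Since $\nu$ is a 2MRF, we may condition on $Y_{\partial^2A}$ in place of $Y_{V\setminus A}$.
\end{proof}

\subsection{Construction of the approximating sequence}

The solution of a well-posed martingale problem depends measurably on its starting point \cite[Theorem 21.10]{Kal}. We may therefore define the driftless law
\[
P^*=\int\Big(\prod_{v\in V}\pi_v^{z_v}\Big)\,\mu_0(dz),
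\]
with expectation $\E^*$. Under $P^*$, the conditional law of $X_A[t]$ given $X_{V\setminus A}[t]$ is obtained by drawing $X_A(0)$ from $\mu_0[A\,|\,V\setminus A]$ and running independent driftless diffusions. For finite $A$, (A.1) shows that this law depends only on $X_{\partial^2A}(0)$. Thus $P^*_t$ is a 2MRF.

The processes $B_v=\int_0^\cdot\sigma_v^{-1}\,dX_v$ are independent Brownian motions under $P^*$. Put $\theta_v=\sigma_v^{-1}b_v$, evaluated along $X$, and for finite $F\subset V$ define
\[
Z_v(t)=\exp\Big(\int_0^t\theta_v\cdot dB_v-\frac12\int_0^t|\theta_v|^2\,ds\Big),\qquad Z_F=\prod_{v\in F}Z_v.
\]
We take $Z_v(t)$ to be a strictly positive Borel function of $X_{\{v\}\cup N_v}[t]$. Linear growth implies
\begin{equation}\label{meanone}
\E^*\big[Z_F(t)\,\big|\,X(0),X_{V\setminus F}\big]=1.
\end{equation}
To see this, add $X_{V\setminus F}$ to the initial $\sigma$-field. The $B_v$ with $v\in F$ remain independent Brownian motions. On $[0,t]$ we have $|(\theta_v)_{v\in F}|\le\zeta+C\eta$, where $\zeta<\infty$ is known at time zero and $\eta=\max_{v\in F}\|X_v-X_v(0)\|_{*,t}$. Since $\sigma$ is bounded, $\eta$ has Gaussian tails. So, for each $k$, the integrand $\one_{\{\zeta\le k\}}(\theta_v)_{v\in F}$ satisfies Novikov's condition on every interval of a fine enough partition of $[0,t]$. This suffices for its stochastic exponential to be a martingale \cite[Corollary 3.5.14]{KS}, and \eqref{meanone} follows on each event $\{\zeta\le k\}$.

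Choose any finite sets $V_n\uparrow V$, and define $P^n\in\P(\C^V)$, with expectation $\E^n$, by
\[
dP^n=Z_{V_n}(n)\,dP^*.
\]
By \eqref{meanone}, $P^n$ has initial law $\mu_0$, and its density on $\F^V_t$ is $Z_{V_n}(t)$ for $t\le n$. By Girsanov's theorem, $X$ solves \eqref{sde} under $P^n$ with the drifts $\one_{\{v\in V_n,\,t\le n\}}b_v$. Let $W^n_v$ denote the driving Brownian motions.

\begin{lemma}\label{le:ac}
For each finite $A$ and $t>0$ there is $C<\infty$ such that, whenever $V_n\supset A$ and $n\ge t$,
\[
P^n(\Gamma)\le e^rP^*(\Gamma)+C/r\qquad\text{for all }\Gamma\in\F^A_t\text{ and }r>0.
\]
\end{lemma}

\begin{proof}
Let $\tau_k$ be the first time that $\max_{v\in V_n}|X_v|\ge k$, and put $m(s)=\sup_{v\in V}\E^n\|X_v\|^2_{*,s\wedge\tau_k}$. This is finite, because the coordinates outside $V_n$ have no drift. Assumption A and the inequalities of Doob and Jensen give
\[
m(s)\le C'+C'\int_0^sm(s')\,ds',\qquad s\le t,
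\]
with $C'$ independent of $n$ and $k$. Applying Gronwall's lemma and letting $k\to\infty$, we obtain $\sup_{n,v}\E^n\|X_v\|_{*,t}^2<\infty$. Hence $\E^n\int_0^t|\theta_v|^2\,ds$ is bounded in $n$ for each $v$. Since
\[
\log Z_A(t)=\sum_{v\in A}\Big(\int_0^t\theta_v\cdot dW^n_v+\frac12\int_0^t|\theta_v|^2\,ds\Big),
\]
we have $\E^n|\log Z_A(t)|\le C$ with $C$ independent of $n$. Now split $\Gamma$ according to whether $Z_A(t)\le e^r$. By \eqref{meanone} with $F=V_n\setminus A$ and Markov's inequality,
\[
P^n(\Gamma)\le e^r\,\E^*\big[\one_\Gamma Z_{V_n\setminus A}(t)\big]+P^n\big(\log Z_A(t)>r\big)\le e^rP^*(\Gamma)+C/r.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\operatorname{Lim}$ denote the limit along a fixed free ultrafilter on $\N$. For local events set $P(\Gamma)=\operatorname{Lim}P^n(\Gamma)$. This is finitely additive. If $A$ is finite and $\Gamma_j\downarrow\emptyset$ in $\F^A_t$, then Lemma \ref{le:ac} gives $\lim_jP(\Gamma_j)\le C/r$ for every $r$. So $P$ is countably additive on each such $\F^A_t$. By Kolmogorov's extension theorem, applied to the Polish spaces $\C_m^{V_m}$, it extends to a probability measure on $\C^V$, which has initial law $\mu_0$. Uniform approximation by simple functions gives $\E^P\psi=\operatorname{Lim}\E^n\psi$ for every bounded local $\psi$. In particular, for such $\psi$,
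\begin{equation}\label{transfer}
\E^n\psi=0\ \text{ for all large }n\qquad\Longrightarrow\qquad\E^P\psi=0.
\end{equation}
We use this once for the equation and once for the Markov property.

\medskip\noindent\emph{The equation.}
Put $M_v=X_v-X_v(0)-\int_0^\cdot b_v\,ds$. Let $U$ be an entry of $M_v$ or of
\[
M_uM_v^\top-\one_{\{u=v\}}\int_0^\cdot\sigma_v\sigma_v^\top\,ds,
\]
and let $\rho_k$ be the first time that $|U|=k$. If $s<t$ and $g$ is bounded, local and $\F^V_s$-measurable, then
\begin{equation}\label{test}
\psi=g\,\big(U(t\wedge\rho_k)-U(s\wedge\rho_k)\big)
\end{equation}
is bounded and local, and $\E^n\psi=0$ once $u,v\in V_n$ and $n\ge t$. By \eqref{transfer} and a monotone class argument, every such $U$ is a local martingale under $P$. L\'evy's characterization shows that the processes $W_v=\int_0^\cdot\sigma_v^{-1}\,dM_v$ are independent Brownian motions. Thus $X$ solves \eqref{sde} under $P$.

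\medskip\noindent\emph{The Markov property.}
Fix a finite set $A$, a time $t$ and an $\F^A_t$-measurable $f$ with values in $[0,1]$. Let $\varphi$ be any $[0,1]$-valued, $\F_t^{\partial^2A}$-measurable version of
\begin{equation}\label{kernel}
\frac{\E^*\big[f\,Z_{\bar A}(t)\,\big|\,\F^{\partial^2A}_t\big]}{\E^*\big[Z_{\bar A}(t)\,\big|\,\F^{\partial^2A}_t\big]}.
\end{equation}
The set $\{v\}\cup N_v$ has diameter at most two, and it meets $A$ exactly when $v\in\bar A$. So Lemma \ref{le:bayes}, with $\nu=P^*_t$ and $\nu'=P^n_t$, gives $\E^n[f\,|\,\F_t^{V\setminus A}]=\varphi$ once $V_n\supset\bar A$ and $n\ge t$. Apply \eqref{transfer} to $\psi=(f-\varphi)g$, where $g$ is bounded, local and $\F_t^{V\setminus A}$-measurable. A monotone class argument yields
\begin{equation}\label{dlr}
\E^P\big[f\,\big|\,\F_t^{V\setminus A}\big]=\varphi.
\end{equation}
Hence $P_t$ is a 2MRF.

Finally, for the same $f$ we now have $\E^P[f\,|\,\F_T^{V\setminus A}]=\E^P[f\,|\,\F_T^{\partial^2A}]$ for all $T\ge t$. Martingale convergence gives $\E^P[f\,|\,X_{V\setminus A}]=\E^P[f\,|\,X_{\partial^2A}]$. The algebra $\bigcup_t\F^A_t$ generates $\sigma(X_A)$, so $P$ is a 2MRF.
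\end{proof}

\section{Proof of the Gibbs measure bijection}\label{se:gibbs}

\begin{proof}[Proof of Theorem \ref{th:gibbs}]
Throughout, $A$ is finite and $S=\partial^2A$. It suffices to prove two claims.

\medskip\noindent\emph{Claim 1. If $\nu_0\in\Minit$, then $P^{\nu_0}\in\Mpath$.}

Recall that $P^*_t[A\,|\,S](x)$ has the form $\kappa(x(0),\cdot)$, where the kernel $\kappa$ depends on $\mu_0$ only through $\mu_0[A\,|\,S]$. By \eqref{kernel} and \eqref{dlr},
\begin{equation}\label{spec}
P_t[A\,|\,S](x)(dy)=\frac{Z_{\bar A}(t)(y,x)\,\kappa(x(0),dy)}{\int Z_{\bar A}(t)(y',x)\,\kappa(x(0),dy')},\qquad x\in\C_t^S.
\end{equation}
On the $P^*$-null set where the denominator is infinite, we use $\kappa(x(0),\cdot)$ instead. The measure \eqref{spec} is equivalent to $\kappa(x(0),\cdot)$ for every $x$, and $P$ and $P^*$ have the same initial law. Therefore $P_t[A]$ and $P^*_t[A]$ are equivalent.

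The same statements hold with $\nu_0$ in place of $\mu_0$, since $\nu_0$ satisfies (A.1). The two initial laws have equivalent finite marginals, and hence so do the two driftless laws. We may thus use the same functions $Z_v(t)$ for both, and the same $\kappa$ because $\nu_0\in\G_2(\mu_0)$. So the 2MRFs $P_t^{\nu_0}$ and $P_t$ have equivalent finite marginals and the same kernels \eqref{spec}. This proves the claim.

\medskip\noindent\emph{Claim 2. If $Q\in\Mpath$ has initial law $\nu_0$, then $\nu_0\in\Minit$ and $Q=P^{\nu_0}$.}

The first assertion is the case $t=0$ of the definition of $\Mpath$. By uniqueness in law, it remains to show that $X$ solves \eqref{sde} under $Q$.

Fix $T$ and put $F=A\cup S$. The measures $Q$, $P$ and $P^*$ are equivalent on $\F^F_T$. We work in the usual augmentation of $(\F^F_t)_{t\le T}$, where all three have the same semimartingales, stochastic integrals and covariations. Since $Q_t[A\,|\,S]=P_t[A\,|\,S]$, we have
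\[
\frac{dQ_t[F]}{dP_t[F]}=\frac{dQ_t[S]}{dP_t[S]}.
\]
The c\`adl\`ag density process $L$ of $Q$ with respect to $P$ is obtained from these variables by right limits. It is therefore a function of $X_S[T]$.

Let $v\in A$. Under $P^*$, the Brownian motion $B_v$ is independent of $X_S$. Given $X_S$, the sum $\sum\Delta L\,\Delta B_v$ over a partition of $[0,t]$ of mesh $\delta$ is thus centered Gaussian, and each coordinate has variance at most $\delta\sum(\Delta L)^2$. As $\delta\to0$, the sum $\sum(\Delta L)^2$ converges in probability to a finite limit, so this variance tends to zero in probability. Hence $[L,B_v]=0$. Since $W_v=B_v-\int_0^\cdot\theta_v\,ds$, also $[L,W_v]=0$.

By Girsanov's theorem, the $W_v$ with $v\in A$ remain independent Brownian motions under $Q$, in the same filtration. As $A$ and $T$ are arbitrary, $\E^Q\psi=0$ for every $\psi$ of the form \eqref{test}. We saw in Section \ref{se:proof} that this makes $X$ a solution.
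\end{proof}

\appendix

\section{The failure of the Markov property without uniform bounds}\label{ap:example}

This appendix justifies Remark \ref{re:compare}. It is not used in the proofs above.

\begin{proposition}\label{pr:example}
Let $d=1$. There are a locally finite tree, constants $\sigma_v>0$, and progressively measurable drifts satisfying
\begin{equation}\label{sumgrowth}
|b_v(t,x_v,x_{N_v})|\le2\sum_{u\in N_v}\|x_u\|_{*,t},
\end{equation}
with the following properties. For every initial law, \eqref{sde} has a weak solution that is unique in law. For some product initial law on $\{-1,0,1\}^V$, the field $X[1]$ is not a 2MRF. One can arrange either that all $\sigma_v$ equal $1$ or that all degrees are at most $3$.
\end{proposition}

In the example, a sign enters from infinity just after time zero. Unless it agrees with the sign of $X_0(0)$, the system has a positive chance of breaking down at time $2$.

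\begin{proof}
\emph{Construction.} Start with the ray $0,1,2,\dots$, on which $\sigma_v=1$. For $n\ge1$, call the walk $n,n-1,\dots,0,1,\dots,n$ the $n$th \emph{round}. Concatenating the rounds gives a nearest-neighbor walk $(v_k)_{k\ge1}$. Let $D_n$ be the set of the $2n+1$ indices $k$ in round $n$, and put
\[
R_n=2\prod_{k\in D_n}2^k\ge2^{n+1},\qquad J_n=(2^{-n-1},2^{-n}],\qquad I_k=(2-2^{1-k},2-2^{-k}].
\]
Attach to each $n\ge1$ a finite set $\Lambda_n$ of leaves with zero drift. Let $g_n$ be the indicator of the event
\[
\sum_{u\in\Lambda_n}|X_u(2^{-n-1})-X_u(0)|\ge R_n.
\]
Choose the leaves so that $g_n=0$ has probability at most $2^{-n}$. This can be done with many leaves having $\sigma_u=1$, or with one leaf having a large $\sigma_u$.

Write $\Delta_I$ for the increment over an interval $I$, and let $\sgn0=1$. Define $a_1=1$ and
\[
\alpha=\sgn X_0(0),\quad\beta_n=\sgn\Delta_{J_{n+1}}X_{n+1},\quad\xi_k=\Delta_{I_k}X_{v_k},\quad a_{n+1}=\one_{\{\beta_{n+1}\xi_{\max D_n}<-1\}}.
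\]
During $J_n$, vertex $n$ has drift $2^{n+1}g_n\beta_n$. During $I_k$, where $k\in D_n$, vertex $v_k$ has drift
\[
R_ng_na_n\ \text{ if }k=\min D_n,\qquad\alpha\xi_{k-1}\ \text{ if }v_k=0,\qquad\xi_{k-1}\ \text{ otherwise.}
\]
All other drifts vanish. Each drift depends only on the past of its vertex and the neighbors, and satisfies \eqref{sumgrowth}.

Call $n$ \emph{good} if $g_n=1$, $|\Delta_{J_n}W_n|<1$ and $\sum_{k\in D_n}|\Delta_{I_k}W_{v_k}|<1$. These events depend only on $W$ and are independent for different $n$. Each has positive probability, and their complements have summable probabilities. So almost surely all large $n$ are good, and with positive probability all $n$ are good. Integrating the equation over $J_n$ and over the intervals of round $n$ shows that, for good $n$:
\begin{enumerate}[(i)]
\item $\beta_{n-1}=\beta_n$, if $n\ge2$;
\item $|\xi_{\max D_n}-2\alpha a_n|<1$, and hence $a_{n+1}=a_n\one_{\{\beta_{n+1}\ne\alpha\}}$;
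\item if $a_n=1$, then $|\xi_k|>1$ for the index $k\in D_n$ with $v_k=0$.
\end{enumerate}

\emph{Uniqueness.} In any solution, $\beta=\lim_n\beta_n$ exists by (i). The pair $(\alpha,\beta)$ is determined by $X[\varepsilon]$ for every $\varepsilon>0$, so it is independent of $W$. If $\beta\ne\alpha$ and all $n$ are good, then all $a_n$ equal $1$ by (i) and (ii). In that case (iii) contradicts the continuity of $X_0$ at time $2$. By independence, $\beta=\alpha$ almost surely. Hence $\beta_n$ is the limit, as $m\to\infty$, of the value obtained from the recursion
\[
\beta_{j-1}=\sgn(g_j\beta_j+\Delta_{J_j}W_j)
\]
started at $\beta_m=\alpha$. The $\xi_k$ and $a_n$ are then determined in order. Thus $X$ is a fixed measurable function of $(X(0),W)$, and its law is unique.

\emph{Existence.} Given independent $X(0)$ and $W$, define $\beta_n$ by that limit. It exists, and equals $\alpha$ for large $n$, because all large indices are good. It is known at time $2^{-n-1}$. We obtain an adapted solution on $[0,2)$. By (ii), $a_n=0$ for large $n$, so $|\xi_k|\le\frac12|\xi_{k-1}|+1$ for large $k$. Each drift is therefore almost surely bounded on $[0,2)$. The paths extend continuously to time $2$, and continue without drift afterwards.

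\emph{Failure of the Markov property.} Let $X_0(0)$ be uniform on $\{-1,1\}$, and let all other coordinates start at zero. Take $A=\{0\}$, so that $\partial^2A=\{1,2\}\cup\Lambda_1$. The variable $\alpha=\beta$ is a function of $X_A[1]$ and also of $X_{V\setminus(A\cup\partial^2A)}[1]$. If $X[1]$ were a 2MRF, then $\alpha$ would be almost surely a function of $X_{\partial^2A}[1]$. But the drifts on $\partial^2A$ are bounded by $8$ on $[0,1]$. By Girsanov's theorem, the laws of $X_{\partial^2A}[1]$ given $\alpha=1$ and given $\alpha=-1$ are both equivalent to the same driftless law. This is a contradiction.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CRZ}
P.~Cattiaux, S.~Roelly and H.~Zessin, \emph{Une approche gibbsienne des diffusions browniennes infini-dimensionnelles}, Probab. Theory Related Fields \textbf{104} (1996), 147--179.

\bibitem{DR}
D.~Dereudre and S.~Roelly, \emph{Path-dependent infinite-dimensional SDE with non-regular drift: an existence result}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 641--657.

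\bibitem{Deu}
J.-D.~Deuschel, \emph{Infinite-dimensional diffusion processes as Gibbs measures on $C[0,1]^{\Z^d}$}, Probab. Theory Related Fields \textbf{76} (1987), 325--340.

\bibitem{GR}
A.~Ganguly and K.~Ramanan, \emph{Interacting jump processes preserve semi-global Markov random fields on path space}, arXiv:2210.09253.

\bibitem{Geo}
H.-O.~Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed., De Gruyter, 2011.

\bibitem{HRS}
K.~Hu, K.~Ramanan and W.~Salkeld, \emph{The fundamental martingale with applications to Markov random fields}, arXiv:2405.08795.

\bibitem{Kal}
O.~Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem{KS}
I.~Karatzas and S.~E.~Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.

\bibitem{LRW}
D.~Lacker, K.~Ramanan and R.~Wu, \emph{Locally interacting diffusions as space-time Markov random fields}, arXiv:1911.01300. All numbering and comments refer to the arXiv version with this title.

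\bibitem{LRWtrees}
D.~Lacker, K.~Ramanan and R.~Wu, \emph{Marginal dynamics of interacting diffusions on unimodular Galton--Watson trees}, arXiv:2009.11667.

\end{thebibliography}

\end{document}
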